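\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[unicode]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Hurw}{\mathcal H}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\mean}{\mathsf M_r}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
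\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{claim1}{Claim 1}
\newtheorem*{claim2}{Claim 2}
\numberwithin{equation}{section}

\title[Hurwitz classes of transcendental Thurston maps]{Hurwitz classes of transcendental Thurston maps with an arbitrary postsingular set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Hurwitz class of every transcendental entire Thurston map, with any finite number of marked points, contains a realized map. Up to combinatorial equivalence, either the class contains infinitely many realized maps, or it is finite and all its members are realized. The same holds for non-entire transcendental Thurston maps that have an asymptotic value, have at most three singular values, or are periodic. This extends a theorem of Prochorov about a family of maps with four postsingular values. The proof applies Nevanlinna theory on an analytic curve in the Hurwitz space. For entire maps we also extend Prochorov's results on the obstructed members of a Hurwitz class.
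\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Thurston theory and Hurwitz classes}
A \emph{Thurston map} is a topological model of a rational or meromorphic function whose singular values have finite orbits. It is \emph{realized} if it is conjugate to a holomorphic map up to isotopy relative to its marked set, and \emph{obstructed} otherwise. We write $S_f$ and $P_f$ for the singular and postsingular sets of a Thurston map $f$. Precise definitions are in Section~\ref{sec:background}.

In finite degree, realized maps are characterized by Thurston's theorem \cite{DH}. Transcendental versions were obtained for exponential maps by Hubbard, Schleicher and Shishikura \cite{HSS}, and later for other families; see \cite{P,DD}. Recently van Strien \cite{vS} showed that an entire Thurston map is realized exactly when it has no Levy cycle. According to \cite{DD}, an extension to meromorphic maps has also been announced.

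Composing $f$ on both sides with homeomorphisms that fix the marked set $A$ pointwise, we obtain its \emph{Hurwitz class} $\Hurw_{f,A}$. A characterization theorem tests the members of this class one at a time. It does not say whether any of them passes the test, and in finite degree it can happen that none does (Example~\ref{ex:power}).

In the transcendental setting, Hurwitz classes were studied by Prochorov \cite{P} under the assumption
\begin{equation}\label{eq:star}
|P_f|=4,\quad\text{and}\quad S_f\subset B\subset P_f\ \text{ for a set $B$ with }\ |B|=|\overline{f^{-1}(B)}\cap P_f|=3. \tag{$*$}
\end{equation}
For such maps, \cite[Main Theorem B]{P} makes three assertions. The dynamics and the local degrees on $P_f$ decide whether $f$ is \emph{totally unobstructed}, that is, whether all members of its class are realized. A class with one obstructed member has infinitely many inequivalent ones. Finally, if $f$ is transcendental, then its class has infinitely many inequivalent realized members. Our aim is to free these statements from \eqref{eq:star}, and the last one is our main concern.

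\subsection{Pullback maps}
Let $n=|A|\geq4$. The pullback map $\sigma_f$ acts on the Teichm\"uller space $\T$ of $(S^2,A)$. It descends to a pair of holomorphic maps $x,y\colon\W\to\M$ from the \emph{Hurwitz space} to the moduli space, and $y$ is a covering. Realized members of $\Hurw_{f,A}$ correspond to solutions of $x=y$; see \cite{Koch,KPS} for finite degree and \cite{P} for maps satisfying \eqref{eq:star}. We put
\[
h(f):=\deg(y\colon\W\to\M),\qquad N(f):=|\{x=y\}|.
\]
Either number may be infinite.

Under \eqref{eq:star}, $\W$ is a plane domain and $x$ is a M\"obius transformation. The equation $x=y$ then asks for the fixed points of one meromorphic function of one variable, which is how the third assertion is proved in \cite{P}. In general we face a system of $n-3$ equations on a covering space of $\M$, and neither this space nor the map $x$ is explicit.

\subsection{Main results}
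\subsubsection{Realized maps}
We consider transcendental Thurston maps satisfying \emph{at least one} of the following conditions:
\begin{enumerate}[label=(\roman*)]
\item\label{c:asym} $f$ has an asymptotic value;
\item\label{c:three} $f$ has at most three singular values;
\item\label{c:per} $f$ is \emph{periodic}: $f\circ\theta=f$ for an orientation-preserving homeomorphism $\theta$ of infinite order;
\item\label{c:deg} $f$ has a critical point of local degree greater than $6n^2$.
\end{enumerate}
All transcendental entire maps satisfy \ref{c:asym}, all maps with \eqref{eq:star} satisfy \ref{c:three}, and all maps modeled on elliptic functions satisfy \ref{c:per}. Nothing is assumed about growth or about the dynamics on $A$. Below, $f(A)$ is the image of the set of marked points at which $f$ is defined.

\begin{maintheorem}\label{main:A}
Let $f$ be a transcendental Thurston map with marked set $A$, where $n=|A|\geq4$, satisfying one of \ref{c:asym}--\ref{c:deg}.
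\begin{enumerate}
\item\label{A:exist} The class $\Hurw_{f,A}$ contains a realized map.
\item\label{A:inf} It contains infinitely many pairwise combinatorially inequivalent realized maps if and only if $h(f)=\infty$. This is the case whenever $|f(A)|\geq2$ and $f(A)\not\subset S_f$.
\item\label{A:fin} Suppose that $h(f)<\infty$, and that $f$ satisfies one of \ref{c:asym}--\ref{c:per} or has unbounded local degrees. Then $\sigma_f$ is constant, $\Hurw_{f,A}$ is finite up to combinatorial equivalence, and all its members are realized.
\end{enumerate}
\end{maintheorem}

Under \eqref{eq:star}, the set $f(P_f)$ meets both $B$ and $P_f-B$. So item \eqref{A:inf} contains the third assertion of \cite[Main Theorem B]{P}. That assertion does not extend word for word: the alternative in item \eqref{A:fin} occurs for $2\pi\sin z$, which has three singular and four postsingular values (Example~\ref{ex:sin}).

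One would like to have Main Theorem~\ref{main:A} for every transcendental Thurston map, and we do not achieve this. The remaining maps are those that are not periodic, have no asymptotic values, have at least four critical values, and have all local degrees at most $6n^2$. We do not know whether their Hurwitz classes always contain a realized map.

\begin{corollary}\label{cor:portrait}
Let $g$ be a transcendental entire function whose set $S\subset\C$ of finite singular values is finite. Let $P\subset\C$ be a finite set with $S\subset P$ and $|P|\geq3$, and let $F\colon P\to P$ be any map with $|F^{-1}(p)|\leq|g^{-1}(p)|$ for all $p\in P$. Then there are orientation-preserving homeomorphisms $\varphi,\psi$ of $\C$ such that $\widetilde g=\varphi\circ g\circ\psi^{-1}$ is entire and $\widetilde g\circ\varphi=\varphi\circ F$ on $P$. If $F$ is not constant and $P=\bigcup_{m\geq0}F^{\circ m}(S)\neq S$, then there are infinitely many such $\widetilde g$ up to affine conjugacy.
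\end{corollary}

The inequality in the corollary is necessary, and by Picard's theorem it can fail at no more than one point. Prescribed postsingular dynamics was realized earlier by rational maps \cite{DKM}, by polynomials \cite{FKKPS} and by meromorphic functions \cite{BL}. In those works the underlying branched covering is chosen to suit the dynamics, whereas here it is given in advance.

The proof of Main Theorem~\ref{main:A} uses no characterization theorem. We first show that, along every holomorphic disk in $\T$, the map $x$ grows much more slowly than $y$ in the sense of Nevanlinna, and the contraction of $\sigma_f$ deteriorates equally slowly. As in \cite{DH,HSS}, contraction comes from cancellation in the pushforward of quadratic differentials. We then fix $v\in\M$ and consider the analytic set
\[
y-v=t\,(x-v)\qquad\text{in }\W\times\C .
\]
It has $h(f)$ points with $t=0$ and $N(f)$ points with $t=1$. Contraction prevents $t$ from being very close to $1$ except near an actual solution. Hence $1$ is almost non-deficient as a value of $t$, and is taken about as often as $0$.

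\subsubsection{Obstructed maps}
For entire maps the other two assertions of \cite[Main Theorem B]{P} extend as well. Let $J\subset A$ be the union of the marked cycles that contain no critical point. A \emph{block cycle} is a family of pairwise disjoint sets $B_i\subset J$, $i\in\Z/p$, $p\geq1$, with $|B_i|\geq2$ and $f(B_i)=B_{i+1}$. Call it \emph{univalent} if there are pairwise disjoint closed Jordan disks $D_i\subset\R^2$, with $D_i\cap A=B_i$ and $\partial D_i\cap A=\emptyset$, such that each $B_i$ lies in a component of $f^{-1}(D_{i+1})$ that maps homeomorphically onto $D_{i+1}$.

\begin{maintheorem}\label{main:B}
Let $f$ be a transcendental entire Thurston map with marked set $A$, where $|A|\geq4$.
\begin{enumerate}
\item\label{B:crit} The map $f$ is totally unobstructed if and only if it has no univalent block cycle. If $|S_f|\leq3$ or $|S_f\cap J|\leq1$, then a block cycle is univalent if and only if each block contains at most one singular value.
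\item\label{B:inf} If $\Hurw_{f,A}$ contains an obstructed map, then it contains infinitely many pairwise combinatorially inequivalent obstructed maps.
\end{enumerate}
\end{maintheorem}

This theorem, unlike Main Theorem~\ref{main:A}, depends on the Levy criterion from the preprint \cite{vS}. Item \eqref{B:crit} is a fairly direct consequence of that criterion, while item \eqref{B:inf} needs an invariant that tells the obstructed maps apart.

\subsection{Organization of the paper}
Section~\ref{sec:background} contains the definitions and the classical results that we use. The growth and contraction estimates are proved in Section~\ref{sec:tools}. In Section~\ref{sec:hurwitz} we prove the results stated above and give two examples.

\section{Background}\label{sec:background}

\subsection{Notation and basic concepts}
We write $\Sigma=\Ch-\{0,1,\infty\}$. The chordal distance is
\[
[z,z']=\frac{|z-z'|}{\sqrt{(1+|z|^2)(1+|z'|^2)}}\leq1 .
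\]
Spherical area has density $(1+|z|^2)^{-2}$, so a chordal disk of radius $\rho\leq1$ has area $\pi\rho^2$. The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on $n$ unless we say otherwise.

For a function $u$ on $\D$, let $\mean(u)$ be its mean over $|z|=r$. For a meromorphic function $\phi$ on $\D$, let $T(r,\phi)$ be the Nevanlinna characteristic and $\mathsf N(r,a,\phi)$ the counting function of $a$-points. The symbol $O(1)$ refers to $r\to1$. We use the following facts; see \cite[Chapters 1 and 6]{Hayman}.
\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} If $\phi$ is holomorphic, then $T(r,\phi)=\mean(\log^+|\phi|)$. The characteristic of a sum or product is at most the sum of the characteristics plus $O(1)$, and $T(r,1/\phi)=T(r,\phi)+O(1)$ for $\phi\not\equiv0$.
\item\label{N2} If $\phi$ is non-constant and $\nu$ is a probability measure on $\Ch$ with bounded density with respect to spherical area, then $\int\mathsf N(r,a,\phi)\,d\nu(a)=T(r,\phi)+O(1)$.
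\item\label{N3} If $\phi\not\equiv0$ and $T(r,\phi)=O(1)$, then $\phi$ has a finite non-zero limit along almost every radius.
\end{enumerate}
Besides the Koebe distortion theorems, we need three more classical results.
\begin{itemize}
\item \emph{Schottky's theorem} \cite{Ahlfors}. If $\phi\colon\D\to\Sigma$ is holomorphic and $|z|\leq1/3$, then $\log^+|\phi(z)|\leq2\log^+|\phi(0)|+14$.
\item \emph{Bipolar Green's functions} \cite[Chapter XVI]{Gamelin}. For distinct points $z,z'$ of a connected Riemann surface, there is a function that is harmonic off $\{z,z'\}$, is bounded outside any neighborhood of $\{z,z'\}$, and has the singularities $\log|\cdot|$ at $z'$ and $-\log|\cdot|$ at $z$ in local coordinates.
\item \emph{The \L ojasiewicz inequality} \cite[Corollary 2.6.7]{BCR}. If $E$ and $R$ are real polynomials on a compact semialgebraic set, and $R$ vanishes on this set wherever $E$ does, then $|E|\geq c|R|^C$ there, with $c,C$ depending on these data.
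\end{itemize}

\subsection{Thurston maps}
Our conventions are those of \cite[Section 2]{P}. A \emph{transcendental Thurston map} is a map $f=\varphi^{-1}\circ g\circ\psi$, where $g$ is a transcendental meromorphic function on $\C$ and $\varphi,\psi\colon S^2\to\Ch$ are orientation-preserving homeomorphisms, such that the union $P_f$ of the forward orbits of its singular values is finite. It is undefined at its \emph{essential singularity} $e=\psi^{-1}(\infty)$, where orbits terminate. It is \emph{entire} if it omits $e$. In that case $e$ is an asymptotic value, which we count in $S_f$, and we identify $S^2-\{e\}$ with $\R^2$. A \emph{marked set} is a finite set $A\supset P_f$ with $f(A)\subset A$. From now on $f$ is a transcendental Thurston map and $n=|A|\geq4$.

Let $\Homeo^+(S^2,A)$ be the group of orientation-preserving homeomorphisms fixing $A$ pointwise. The class $\Hurw_{f,A}$ consists of the maps $\phi_1^{-1}\circ f\circ\phi_2$ with $\phi_1,\phi_2\in\Homeo^+(S^2,A)$. Two marked maps $f_1,f_2$ are \emph{combinatorially equivalent} if $\phi_1\circ f_1=f_2\circ\phi_2$ for orientation-preserving homeomorphisms that carry the first marked set onto the second and are isotopic relative to it. For members of $\Hurw_{f,A}$, the equivalence is \emph{pure} if $\phi_1$ fixes $A$ pointwise. Each combinatorial class in $\Hurw_{f,A}$ splits into at most $n!$ pure classes.

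We use without further comment that an isotopy relative to a finite set $B\supset S_f$ lifts under $f$ to an isotopy relative to $f^{-1}(B)\cup\{e\}$ \cite[Proposition 2.2]{P}.

\subsection{Teichm\"uller spaces and pullback maps}\label{ss:pullback}
Label the marked points $a_1,\dots,a_n$ and put $k=n-3$. An orientation-preserving homeomorphism $S^2\to\Ch$ is \emph{normalized} if it sends $a_{n-2},a_{n-1},a_n$ to $0,1,\infty$. The Teichm\"uller space $\T$ consists of the normalized homeomorphisms up to isotopy relative to $A$. For $z\in\C^k$ we set $z_{n-2}=0$, $z_{n-1}=1$, $z_n=\infty$, and
\[
|z|=\max_{j\leq k}|z_j|,\qquad \br z=\max(1,|z|),\qquad \sep(z)=\min_{i<j<n}|z_i-z_j|\leq1 .
\]
The moduli space is $\M=\{z\in\C^k:\sep(z)>0\}$. The map $y\colon\T\to\M$ given by $y_j([\varphi])=\varphi(a_j)$ is a holomorphic universal covering, whose deck group is the pure mapping class group of $(S^2,A)$.

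The Teichm\"uller metric $d_\T$ is complete and equals the Kobayashi metric. The cotangent space at $[\varphi]$ consists of the integrable holomorphic quadratic differentials on $\Ch-\varphi(A)$, with the norm $\|q\|=\int|q|$; see \cite[Chapter 6]{Hubbard}.

For $\tau=[\varphi]$, let $\psi$ be the normalized homeomorphism for which $g_\tau=\varphi\circ f\circ\psi^{-1}$ is holomorphic. The map $g_\tau$ and the point $\sigma_f(\tau)=[\psi]$ depend only on $\tau$. We put $x=y\circ\sigma_f$. The map $\sigma_f$ is holomorphic, and $f$ is realized if and only if $\sigma_f$ has a fixed point \cite[Section 2.5]{P}. Since $D\sigma_f$ is induced by the pullback of Beltrami forms, its transpose is the pushforward $(g_\tau)_*$, the sum over inverse branches. Thus
\[
\|D\sigma_f(\tau)\|=\max\{\|(g_\tau)_*q\|:q\in T^*_{\sigma_f(\tau)}\T,\ \|q\|=1\}.
\]

We shall use the following local description near a point $\tau_0$. Let $\chi$ be a smooth function supported in a small disk about $0$, with $\chi(0)=1$. For $\tau$ near $\tau_0$, the map
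\[
\Phi_\tau(u)=u+\sum_{j\leq k}\bigl(y_j(\tau)-y_j(\tau_0)\bigr)\,\chi\bigl(u-y_j(\tau_0)\bigr)
\]
is a quasiconformal diffeomorphism. It is the identity outside small disks about the points $y_j(\tau_0)$, $j\leq k$, and its Beltrami coefficient is holomorphic in $\tau$. Let $\Psi_\tau$ be the quasiconformal map fixing $0,1,\infty$ with the Beltrami coefficient of $\Phi_\tau\circ g_{\tau_0}$. By the Ahlfors--Bers theorem, $\Psi_\tau(z)$ is holomorphic in $\tau$, and
\begin{equation}\label{eq:local}
g_\tau=\Phi_\tau\circ g_{\tau_0}\circ\Psi_\tau^{-1},\qquad x_j(\tau)=\Psi_\tau(x_j(\tau_0)).
\end{equation}

\subsection{Hurwitz spaces}
Let $H$ be the group of pure mapping classes $[\phi]$ such that $\phi\circ f=f\circ\phi'$ for some $\phi'\in\Homeo^+(S^2,A)$. The Hurwitz space is $\W=\T/H$, so that $h(f)$ is the index of $H$. Two points $[\varphi_1],[\varphi_2]$ lie in one $H$-orbit if and only if they have the same triple $(g_\tau,x(\tau),y(\tau))$, as one sees by taking $\phi=\varphi_1^{-1}\circ\varphi_2$ and $\phi'=\psi_1^{-1}\circ\psi_2$. In particular $x$ and $y$ descend to $\W$. The next lemma is standard in finite degree; compare \cite{Koch}.

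\begin{lemma}\label{lem:count}
If $\|D\sigma_f\|<1$ on $\T$, then $N(f)$ is the number of pure classes of realized maps in $\Hurw_{f,A}$.
\end{lemma}

\begin{proof}
If $x(\tau)=y(\tau)$, then $\varphi=\psi$ on $A$. So $\psi^{-1}\circ\varphi\circ f=\psi^{-1}\circ g_\tau\circ\psi$ belongs to $\Hurw_{f,A}$ and is realized by $g_\tau$.

Conversely, let $F=\phi_1^{-1}\circ f\circ\phi_2$ be realized. Write $\alpha_1\circ F=g\circ\alpha_2$, with $g$ holomorphic and $\alpha_1,\alpha_2$ normalized and isotopic relative to $A$. Then $\tau=[\alpha_1\circ\phi_1^{-1}]$ satisfies $g_\tau=g$ and $x(\tau)=y(\tau)$. The map $\sigma_F$ is $\sigma_f$ composed with two isometries, so $[\alpha_1]$ is its only fixed point. Hence the pair $(g_\tau,y(\tau))$ and the pure class of $F$ determine each other. As noted above, these pairs correspond bijectively to the solutions of $x=y$ in $\W$.
\end{proof}

\begin{lemma}\label{lem:index}
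If $|f(A)|\geq2$ and $f(A)\not\subset S_f$, then $h(f)=\infty$.
\end{lemma}

\begin{proof}
Choose $a,a'\in A$ with $b:=f(a)\notin S_f$ and $f(a')\in A-\{b\}$. Pushing $b$ along a loop $\gamma$ that avoids $A-\{b\}$ gives $\phi_\gamma\in\Homeo^+(S^2,A)$. Lifting the isotopy gives $\phi'_\gamma$ with $\phi_\gamma\circ f=f\circ\phi'_\gamma$ and $\phi'_\gamma(a')=a'$. As $\gamma$ varies, $\phi'_\gamma(a)$ runs through the infinite set $f^{-1}(b)$.

Suppose that $[\phi_\beta^{-1}\circ\phi_\gamma]\in H$, with lift $\phi'\in\Homeo^+(S^2,A)$. Then $\delta=(\phi'_\beta)^{-1}\circ\phi'_\gamma\circ(\phi')^{-1}$ satisfies $f\circ\delta=f$ and fixes $a'$. There are at most $\deg(f,a')$ such homeomorphisms, and $\phi'_\gamma(a)=\phi'_\beta(\delta(a))$. So each coset of $H$ accounts for only finitely many points of $f^{-1}(b)$.
\end{proof}

\section{Analytic tools}\label{sec:tools}

For $\tau\in\T$, the open polydisk of radius $\sep(y(\tau))/2$ about $y(\tau)$ lies in $\M$. Let $\mathcal B(\tau)\subset\T$ be its lift through $\tau$, and let $\mathcal B'(\tau)\subset\mathcal B(\tau)$ be the lift of the concentric polydisk of one third the radius. The \emph{margin} of $f$ at $\tau$ is
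\[
\mu(\tau)=\min\Bigl\{\br{x(\tau)}^{-1},\ \sep(x(\tau)),\ \bigl(1-\sup\nolimits_{\mathcal B'(\tau)}\|D\sigma_f\|\bigr)^{1/4}\Bigr\}\in[0,1].
\]
Given a holomorphic map $\tau\colon\D\to\T$, we regard functions on $\T$ as functions on $\D$ and put
\[
Y(r)=\mean(\log\br y).
\]
Since $\log\br y$ is subharmonic, $Y$ is non-decreasing.

\begin{definition}
With respect to a labelling of $A$, the map $f$ is \emph{$\varepsilon$-slow} if $\mu>0$ on $\T$ and
\[
\mean\bigl(\log(1/\mu)\bigr)\leq\varepsilon Y(r)+O(1)
\]
for every holomorphic map $\D\to\T$. The term $O(1)$ may depend on this map. We call $f$ \emph{slow} if, for one labelling, it is $\varepsilon$-slow for all $\varepsilon>0$.
\end{definition}

We show in this section that the maps of Main Theorem~\ref{main:A} have these properties, and that the margin controls approximate solutions of $x=y$.

\subsection{Quadratic differentials}
For distinct points $z_1,\dots,z_n\in\Ch$, put $\Pi=\prod_{i<j}[z_i,z_j]$. Let $Q(z_1,\dots,z_n)$ be the space of integrable holomorphic quadratic differentials on their complement.

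\begin{lemma}\label{lem:mass}
The integral of $\prod_j[z,z_j]^{-1}$ with respect to spherical area is at most $C/\Pi$. If $q\in Q(z_1,\dots,z_n)$ has norm $1$ and $D$ is a chordal disk of radius $\rho\leq1$, then $\int_D|q|\geq c\,\Pi\rho^{n-2}$.
\end{lemma}

\begin{proof}
If $z_j$ is nearest to $z$, then $[z,z_i]\geq[z_i,z_j]/2$ for $i\neq j$. So the integrand is at most $2^{n-1}\Pi^{-1}\sum_j[z,z_j]^{-1}$, which gives the first assertion.

The density of $|q|$ with respect to spherical area is $\lambda\prod_{l=1}^{n-4}[z,b_l]\big/\prod_j[z,z_j]$ for some $\lambda>0$ and $b_l\in\Ch$. By the first assertion, $\lambda\geq c\,\Pi$. On at least half of the area of $D$, all $[z,b_l]$ are at least $\rho/\sqrt{2n}$. The second assertion follows.
\end{proof}

\begin{lemma}\label{lem:fixedgap}
Let $g$ be a transcendental meromorphic function on a once punctured sphere, with $S_g\subset\{0,1,\infty\}$. There are $c,C$, depending on $g$ and $n$, such that $\|g_*q\|\leq(1-c\,\Pi^C)\|q\|$ for all distinct $z_1,\dots,z_n$ and all $q\in Q(z_1,\dots,z_n)$.
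\end{lemma}

\begin{proof}
After scaling, $q=P(z)\,dz^2/R(z)$. Here $P$ is a polynomial of degree at most $n-4$ whose coefficient vector has norm $1$, and $R(z)=\prod_j(s_jz-t_j)$ with unit vectors $(s_j,t_j)\in\C^2$. If we allow the roots of $R$ to collide, these data range over a compact real algebraic set $K$. The function $\Pi^2=\prod_{i<j}|s_it_j-s_jt_i|^2$ is a real polynomial on $K$, and $\|q\|\leq C/\Pi$ by Lemma~\ref{lem:mass}.

Fix a disk $V$ whose closure lies in $\Sigma$ and avoids $g(\infty)$, if that value is defined. Let $\psi_1,\psi_2,\dots$ be the inverse branches of $g$ on $V$, and put
\[
q_i=\psi_i^*q,\qquad \alpha_i=P(\psi_1)R(\psi_i)(\psi_1')^2,\qquad \beta_i=P(\psi_i)R(\psi_1)(\psi_i')^2 .
\]
For each $i$, the functions $\alpha_i$, $\beta_i$ and $R(\psi_1)R(\psi_i)$ are bounded on $V$, uniformly over $K$. Non-zero complex numbers satisfy
\[
|\alpha|+|\beta|-|\alpha+\beta|\geq\frac{|\alpha\beta|-\Re(\alpha\bar\beta)}{|\alpha|+|\beta|}\geq\frac{(\Im\alpha\bar\beta)^2}{2|\alpha\beta|(|\alpha|+|\beta|)} .
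\]
Therefore, with constants $c_i>0$,
\begin{equation}\label{eq:defect}
\|q\|-\|g_*q\|\geq\int_V\bigl(|q_1|+|q_i|-|q_1+q_i|\bigr)\geq c_iE_i,\qquad E_i:=\int_V(\Im\alpha_i\bar\beta_i)^2 .
\end{equation}
Each $E_i$ is a real polynomial on $K$.

Suppose that all $E_i$ vanish at a point of $K$ where $\Pi\neq0$. Each meromorphic function $q_i/q_1$ is then real, so it is a constant $\lambda_i\neq0$. Since $q$ is integrable, $\sum|\lambda_i|<\infty$. Continuation along a loop in $\Sigma$ induces a permutation $\varsigma$ of the branches, and gives $\lambda_{\varsigma(i)}=\lambda_i\lambda_{\varsigma(1)}$. Summing absolute values over $i$, we get $|\lambda_{\varsigma(1)}|=1$. The monodromy is transitive, so all $|\lambda_i|$ equal $1$. This is impossible, as there are infinitely many branches.

By the Hilbert basis theorem, a finite sum $E$ of the $E_i$ already vanishes only where $\Pi$ does. The \L ojasiewicz inequality gives $E\geq c\,\Pi^C$ on $K$. Together with \eqref{eq:defect} and $\|q\|\leq C/\Pi$, this proves the lemma.
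\end{proof}

\subsection{Logarithmic charts}\label{ss:charts}
A \emph{chart} is a holomorphic function $\zeta$ on a right half-plane such that $G\circ\zeta=\exp$ for a holomorphic function $G$ on its image. If $\zeta(w)=\zeta(w')$, then $w-w'\in2\pi i\Z$, and $w-w'$ is a period of $\zeta$ because $G$ is locally injective. So either $\zeta$ is injective, and we say that it has \emph{degree} $d=\infty$, or it identifies exactly the points differing by $2\pi id\Z$ for an integer $d\geq1$, its degree. In both cases $\zeta$ is injective on every disk of radius at most $\pi d$ in its domain.

As $w\to+\infty$ along the real axis, we have
\begin{equation}\label{eq:sph}
\frac{|\zeta'(w)|}{1+|\zeta(w)|^2}\geq
\begin{cases}c\,e^{-w/d}&\text{if }d<\infty,\\ c\,w^{-7}&\text{if }d=\infty,\end{cases}
\end{equation}
with $c$ depending on $\zeta$. Indeed, in the first case $\zeta$ is a univalent function of $e^{-w/d}$ on a punctured disk, and this function extends univalently across the puncture as a map to $\Ch$. In the second case Koebe's theorems give $cw^{-3}\leq|\zeta'|\leq Cw$ and $|\zeta|\leq Cw^2$.

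Let $\Omega=\{(\tau,w)\in\T\times\C:\Re w>\log(2\br{y(\tau)})\}$. A \emph{family of charts} is a holomorphic function $\zeta\colon\Omega\to\C$ such that each $\zeta(\tau,\cdot)$ is a chart.

The map $g_\tau$ is a covering over $\{\br{y(\tau)}<|u|<\infty\}$, so the equation $g_\tau\circ\zeta=\exp$ has solutions on the half-plane $\Re w>\log\br{y(\tau)}$. They omit all marked points $x_j(\tau)$, including $x_n=\infty$, so they are charts. By \eqref{eq:local}, the rule $\zeta\mapsto\Psi_\tau\circ\zeta$ is a bijection between the solutions at $\tau_0$ and those at a nearby $\tau$. It preserves the degree and is holomorphic in $\tau$. The solutions therefore form a covering space of the simply connected space $\T$. Hence each of them extends to a family of charts of constant degree with
\begin{equation}\label{eq:chart}
g_\tau(\zeta(\tau,w))=e^w .
\end{equation}
If $a_n$ is an asymptotic value of $f$, there is such a family of degree $\infty$. If $a_n$ has a preimage of local degree $d$, there is one of degree $d$.

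Let $\zeta$ be any family of charts, and write $\zeta'=\partial\zeta/\partial w$. A holomorphic map $p\colon\T\to\Ch$ is \emph{omitted} if $\zeta(\tau,w)\neq p(\tau)$ on $\Omega$. In that case put
\[
X_p=\frac{\zeta'}{\zeta-p},
\]
so that $X_\infty=0$. This function is holomorphic on $\Omega$. By Koebe's one-quarter theorem,
\begin{equation}\label{eq:koebe}
|X_p|\leq4\quad\text{wherever}\quad\Re w\geq\log(2\br y)+1 .
\end{equation}

Given a holomorphic map $\tau\colon\D\to\T$ and $r<1$, choose a polynomial $w_r$ with $w_r(0)$ real and
\[
\log(2\br y)+2\leq\Re w_r\leq\log(2\br y)+3\quad\text{on }|z|=r .
\]
By the maximum principle the left inequality holds on $|z|\leq r$, and the right one gives $w_r(0)\leq Y(r)+4$. Inside $\mean$, functions on $\Omega$ are evaluated at $(\tau(z),w_r(z))$.

\begin{lemma}\label{lem:mean}
Let $\zeta$ be a family of charts, all of degree at least $d$, and let $p,p'$ be omitted and nowhere equal. For every $\delta>1/d$,
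\[
\mean\Bigl(\log\frac8{|X_p-X_{p'}|}\Bigr)\leq\delta\,Y(r)+O(1).
\]
\end{lemma}

\begin{proof}
The function $X_p-X_{p'}$ has no zeros, so the mean equals the value at $(\tau(0),w_r(0))$. For the fixed parameter $\tau(0)$, the form $(X_p-X_{p'})\,dw$ is the pullback under $\zeta$ of a meromorphic $1$-form on $\Ch$ with two simple poles and no zeros. Hence $|X_p-X_{p'}|$ is at least a constant multiple of $|\zeta'|/(1+|\zeta|^2)$. Now use \eqref{eq:sph} and $\log(2\br{y(\tau(0))})+2\leq w_r(0)\leq Y(r)+4$.
\end{proof}

For the rest of Section~\ref{ss:charts}, let $\zeta$ be a family of degree $d$ satisfying \eqref{eq:chart}. Put $X_j=X_{x_j}$ and
\[
\Delta(\tau,w)=\prod_{i<j\leq n}\frac{|X_i-X_j|}8 .
\]

\begin{lemma}\label{lem:gap}
Suppose that $8n\leq d\leq\infty$ and $\Re w\geq\log(2\br{y(\tau)})+1$. Then $\Delta=\Delta(\tau,w)$ satisfies
\[
0<\Delta\leq1,\qquad\br{x(\tau)}\leq1/\Delta,\qquad\sep(x(\tau))\geq\Delta,\qquad\|D\sigma_f(\tau)\|\leq1-c\Delta^2 .
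\]
\end{lemma}

\begin{proof}
By \eqref{eq:koebe}, each factor of $\Delta$ lies in $(0,1]$. For $j<n$ we have $x_j=\zeta-\zeta'/X_j$. Since $x_{n-1}-x_{n-2}=1$, it follows that
\begin{equation}\label{eq:cross}
x_i-x_j=\frac{(X_i-X_j)\,X_{n-2}\,X_{n-1}}{X_i\,X_j\,(X_{n-1}-X_{n-2})}\qquad(i<j<n).
\end{equation}
As $X_n=0$, the absolute values of the numerator and the denominator are each $8^3$ times a product of three distinct factors of $\Delta$. Thus $\Delta\leq|x_i-x_j|\leq1/\Delta$, which gives the bounds on $x(\tau)$.

Let $q\in Q(x_1,\dots,x_n)$ have norm $1$. For $s\geq0$ put
\[
V_s=\{e^{\Re w-1+s}<|u|<\infty\},\qquad U_s=\zeta\bigl(\tau,\{w':\Re w'>\Re w-1+s\}\bigr).
\]
Then $g_\tau\colon U_s\to V_s$ is a covering. We show that the mass of $q$ in $U_s$ decays more slowly than the mass of its pushforward.

The function $F(s)=(\zeta(\tau,w+s)-\zeta(\tau,w))/\zeta'(\tau,w)$ has $F(0)=0$ and $F'(0)=1$. For real $s\geq0$ it is univalent on the disk of radius $\min(s+1,\pi d)$ about $s$. Bieberbach's inequality gives $|F''/F'|(s)\leq4/(s+1)+4/(\pi d)$. With $L=(1+s)^4e^{4s/(\pi d)}$, we obtain $L^{-1}\leq|F'(s)|\leq L$ and $|F(s)|\leq sL$. By the one-quarter theorem, the $F$-image of the disk of radius $1$ about $s$ contains a chordal disk of radius $(1+s)^{-2}L^{-3}/8$.

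In the coordinate $(z-\zeta(\tau,w))/\zeta'(\tau,w)$, this chordal disk lies in $U_s$, and the marked points are $-1/X_j$. Their chordal distances are $[X_i,X_j]\geq|X_i-X_j|/17$. Apply Lemma~\ref{lem:mass} in this coordinate. Since $12(n-2)/(\pi d)<0.48$, we get
\begin{equation}\label{eq:lower}
\int_{U_s}|q|\geq c\,\Delta\,(1+s)^{-14(n-2)}e^{-12(n-2)s/(\pi d)}\geq c_0\Delta\,e^{-s/2},
\end{equation}
where $c_0\in(0,1]$ depends only on $n$.

The pushforward $\widetilde q=(g_\tau|U_0)_*q$ is holomorphic on $V_0$ and has norm at most $1$. Write $\widetilde q=\widetilde q(\xi)\,d\xi^2$ in the coordinate $\xi=e^{\Re w-1}/u$ on the punctured unit disk. Integrability makes $\xi\widetilde q(\xi)$ holomorphic on $\D$, so the circular means of $|\xi\widetilde q(\xi)|$ are non-decreasing. Integrating in polar coordinates gives $\int_{V_s}|\widetilde q|\leq e^{-s}$. With \eqref{eq:lower}, we conclude that
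\[
\|(g_\tau)_*q\|\leq\int_{\Ch-U_s}|q|+\int_{V_s}|\widetilde q|\leq1-c_0\Delta e^{-s/2}+e^{-s}.
\]
The choice $e^{-s/2}=c_0\Delta/2$ yields $\|(g_\tau)_*q\|\leq1-c_0^2\Delta^2/4$.
\end{proof}

\begin{proposition}\label{prop:slow1}
If $a_n$ has a preimage of local degree $d\geq8n$, then $f$ is $\varepsilon$-slow for every $\varepsilon>n(n-1)/(2d)$. If $f$ has an asymptotic value or unbounded local degrees, then $f$ is slow.
\end{proposition}

\begin{proof}
Take a family of degree $d\in[8n,\infty]$ satisfying \eqref{eq:chart}. Suppose that $\Re w\geq\log(2\br{y(\tau)})+2$. On $\mathcal B(\tau)$ we have $\br y\leq\br{y(\tau)}+1/2$, so Lemma~\ref{lem:gap} applies there with this same $w$. The function $-\log\Delta(\cdot,w)$ is pluriharmonic and non-negative on $\mathcal B(\tau)$. Harnack's inequality on the complex lines through the center of the polydisk gives $\Delta(\cdot,w)\geq\Delta(\tau,w)^2$ on $\mathcal B'(\tau)$. By Lemma~\ref{lem:gap},
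\[
\mu(\tau)\geq c\,\Delta(\tau,w)>0 .
\]
Now apply Lemma~\ref{lem:mean} to each of the $n(n-1)/2$ factors of $\Delta$. This proves the first assertion. For the second, label $A$ so that $a_n$ is an asymptotic value, or has preimages of arbitrarily large local degree.
\end{proof}

\subsection{Maps with three singular values and periodic maps}
In these two cases all the maps $g_\tau$ factor through one transcendental function.

\begin{lemma}\label{lem:factor}
Suppose that $f$ satisfies \ref{c:three} or \ref{c:per}. For a suitable labelling of $A$, there are a transcendental meromorphic function $g$ with $S_g\subset\{0,1,\infty\}$ and holomorphic maps $\xi_1,\dots,\xi_n\colon\T\to\Ch$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{f:a} For each $\tau$, after a M\"obius change of coordinate in the domain, the marked points are $\xi_j(\tau)$ and $g_\tau=G_\tau\circ g$ with $G_\tau$ meromorphic.
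\item\label{f:b} Infinitely many points of $\Ch$ are omitted by all the $\xi_j$.
\item\label{f:c} Each $\xi_j$ either is constant, or takes values in the domain of $g$ and satisfies $T(r,g\circ\xi_j)\leq3Y(r)+O(1)$ along every holomorphic map $\D\to\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case \ref{c:three}, label $A$ so that $S_f\subset\{a_{n-2},a_{n-1},a_n\}$. Fix $\tau_0$ and put $g=g_{\tau_0}$ and $G_\tau=\mathrm{id}$. If $f(a_j)=a_i$ with $i\leq k$, let $\xi_j$ be the lift of $y_i\colon\T\to\Sigma$ under $g$ with $\xi_j(\tau_0)=x_j(\tau_0)$. Otherwise let $\xi_j\equiv x_j(\tau_0)$. Then \ref{f:c} holds, and \ref{f:b} holds with the unmarked points of $g^{-1}(\{0,1,\infty\})$.

The map $\Phi_\tau$ in \eqref{eq:local} is supported in disks free of singular values. So it lifts under $g$ to a quasiconformal map $\widetilde\Phi_\tau$ supported in their preimage, and $\widetilde\Phi_\tau(\xi_j(\tau_0))=\xi_j(\tau)$. The maps $\widetilde\Phi_\tau$ and $\Psi_\tau$ have the same Beltrami coefficient, so they differ by a M\"obius transformation. This gives \ref{f:a} near $\tau_0$. The same argument applies near every point of $\T$. By uniqueness of lifts, the set where \ref{f:a} holds is therefore open and closed.

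In case \ref{c:per}, fix $a\in A-\{e\}$. In a holomorphic coordinate with $e=\infty$, the map $\theta$ is an affine map of infinite order that preserves a non-constant meromorphic function. Hence it is a translation. For each $\tau$ use the coordinate in which $e,a,\theta(a)$ are $\infty,0,2\pi i$. By \eqref{eq:local}, this coordinate and the positions $\xi_j$ of the marked points depend holomorphically on $\tau$. Then \ref{f:a} holds with $g=\exp$, and \ref{f:b} holds with the unmarked points among $\theta^{\circ m}(a)=2\pi im$.

Take a family satisfying \eqref{eq:chart}, write it in the new coordinate, and compose it with $\exp$. The result is a family of charts of degree at least $1$. It omits $0$ and $\infty$. It also omits $1$ and $p=\exp\xi_j$ for $a_j\neq e$, because $G_\tau$ sends these points to marked points. As in \eqref{eq:cross},
\[
p=\frac{X_1(X_p-X_0)}{X_p(X_1-X_0)},
\]
where the subscripts now denote omitted values. By \eqref{eq:koebe}, $\log^+|p|\leq\log(8/|X_p-X_\infty|)+\log(8/|X_1-X_0|)$. Lemma~\ref{lem:mean} with $\delta=3/2$ gives \ref{f:c}.
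\end{proof}

\begin{proposition}\label{prop:slow2}
If $f$ satisfies \ref{c:three} or \ref{c:per}, then $f$ is slow.
\end{proposition}

\begin{proof}
Take $g$ and $\xi_j$ from Lemma~\ref{lem:factor}. In this proof the constants may depend on $g$. By \ref{f:b}, after one fixed M\"obius change of coordinate in the domain of $g$, all $\xi_j$ omit $0,1,\infty$. Then so do the functions $1-\xi_j/\xi_i$ for $i\neq j$. Let
\[
\Lambda=\sum_j\bigl|\log|\xi_j|\bigr|+\sum_{i\neq j}\bigl|\log|1-\xi_j/\xi_i|\bigr| .
\]
Each $x_i-x_j$ with $i<j<n$ is a ratio of products of differences of the $\xi$'s, so $\bigl|\log|x_i-x_j|\bigr|\leq C\Lambda$. Since $\|(g_\tau)_*q\|\leq\|g_*q\|$, Lemma~\ref{lem:fixedgap} gives $1-\|D\sigma_f\|\geq ce^{-C\Lambda}$. Schottky's theorem, applied to the functions in $\Lambda$ and to their reciprocals, gives $\Lambda\leq2\Lambda(\tau)+C$ on $\mathcal B'(\tau)$. Altogether,
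\[
\log(1/\mu)\leq C\Lambda+C .
\]

By \ref{N1}, it remains to show that $T(r,\xi_j)\leq\varepsilon Y(r)+O(1)$ for every $\varepsilon>0$. This is a version of Clunie's theorem on the growth of composite functions \cite{Clunie}. We may assume that $\xi_j$ is not constant on the disk. Let $\omega$ be spherical area, normalized to mass $1$. As $g$ has infinite degree, its domain contains a compact set $K$ whose $g^*\omega$-measure $L$ exceeds $3/\varepsilon$. Apply \ref{N2} to $L^{-1}g^*\omega|_K$ and to $\omega$:
\[
L\,T(r,\xi_j)=\int_K\mathsf N(r,\cdot,\xi_j)\,g^*\omega+O(1)\leq\int_{\Ch}\mathsf N(r,\cdot,g\circ\xi_j)\,\omega+O(1)=T(r,g\circ\xi_j)+O(1).
\]
The required bound follows from \ref{f:c}.
\end{proof}

\subsection{Approximate solutions and radial limits}

\begin{lemma}\label{lem:closing}
There is $c_1>0$ with the following property. If $\mu=\mu(\tau)>0$ and $\eta:=|x(\tau)-y(\tau)|\leq c_1\mu^8$, then $x(\tau_*)=y(\tau_*)$ for some $\tau_*\in\T$ with $d_\T(\tau,\tau_*)\leq8\eta\mu^{-5}$.
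\end{lemma}

\begin{proof}
For small $c_1$ we have $\sep(y(\tau))\geq\mu/2$. So the polydisk underlying $\mathcal B(\tau)$ has radius at least $\mu/4$, and $\br y\leq2/\mu$ on it. Let $\tau'\in\mathcal B(\tau)$ be the point with $y(\tau')=x(\tau)$. By the Schwarz lemma, $\tau$ and $\tau'$ are joined by a path $\alpha$ of length at most $8\eta/\mu$.

Each $y_j\colon\T\to\Sigma$ is $1$-Lipschitz, and the hyperbolic density of $\Sigma$ is at least $c/(1+|z|^2)$. Along a path from $\tau$ to the boundary of $\mathcal B'(\tau)$, some $y_j$ moves by at least $\mu/12$. Hence $\mathcal B'(\tau)$ contains the ball of radius $c_2\mu^3$ about $\tau$, for an absolute constant $c_2>0$. We require $8c_1<c_2$.

Let $\sigma$ be $\sigma_f$ followed by the deck transformation that takes $\sigma_f(\tau)$ to $\tau'$. Then $\|D\sigma\|\leq1-\mu^4$ on $\mathcal B'(\tau)$. By induction, the path $\sigma^{\circ m}(\alpha)$ has length at most $(1-\mu^4)^m\,8\eta/\mu$ and lies in $\mathcal B'(\tau)$, because these bounds sum to $8\eta\mu^{-5}<c_2\mu^3$. So $\sigma^{\circ m}(\tau)$ converges to a fixed point $\tau_*$ of $\sigma$, and $y(\tau_*)=y(\sigma_f(\tau_*))=x(\tau_*)$.
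\end{proof}

\begin{lemma}\label{lem:radial}
If $Y$ is bounded for a holomorphic map $\tau\colon\D\to\T$, then $\tau$ has a limit in $\T$ along almost every radius.
\end{lemma}

\begin{proof}
By \ref{N1} and \ref{N3}, all differences $y_i-y_j$ with $i<j<n$ have finite non-zero limits along almost every radius. So $y$ converges in $\M$ along such a radius. Since $y\colon\T\to\M$ is a covering, $\tau$ converges too.
\end{proof}

\section{Hurwitz classes}\label{sec:hurwitz}

\subsection{Realized maps}
Main Theorem~\ref{main:A} rests on the following comparison.

\begin{theorem}\label{thm:count}
If $f$ is $\varepsilon$-slow with $0<\varepsilon<1/11$, then
\[
N(f)\geq(1-11\varepsilon)\,h(f)\qquad\text{and}\qquad h(f)\geq(1-11\varepsilon)\,N(f).
\]
In particular, $N(f)=h(f)$ if $f$ is slow.
\end{theorem}

\begin{proof}
Fix $v\in\M$. The constants in this proof may depend on $f$ and $v$. Consider the closed analytic set
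\[
\cZ=\{(\omega,t)\in\W\times\C:\ y(\omega)-v=t\,(x(\omega)-v)\},
\]
and put $\cZ_b=\cZ\cap\{t=b\}$. Then $|\cZ_0|=h(f)$ and $|\cZ_1|=N(f)$.

At each point of $\cZ_0\cup\cZ_1$, the derivative $Dy-t\,Dx$ is invertible. For $t=0$ this holds because $y$ is a covering. For $t=1$ it holds because $Dx\circ(Dy)^{-1}$ is an endomorphism of a tangent space of $\M$ with norm $\|D\sigma_f\|<1$. Near such a point, $\cZ$ is thus a smooth curve with local coordinate $t$. In particular, the point lies on exactly one irreducible component of $\cZ$, and this component has dimension one.

Let $\{b,b'\}=\{0,1\}$. We must show that $|\cZ_b|\geq(1-11\varepsilon)|\cZ_{b'}|$, so we may assume that $\cZ_b$ is finite, possibly empty. Let $Z$ be the normalization of a component that meets $\cZ_{b'}$. It is a connected Riemann surface with a proper finite-to-one map to $\W\times\C$. Let $m$ be the number of its points with $t=b$, and choose any finite number $m'\geq1$ of its points with $t=b'$. It suffices to prove that
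\begin{equation}\label{eq:goal}
m\geq(1-11\varepsilon)\,m' .
\end{equation}

If $\omega$ is constant on $Z$, then $x=y=v$ there. The component is then $\{\omega\}\times\C$, and $m=m'=1$. Otherwise $y$ is not constant on $Z$, so $Z$ is hyperbolic and $x_j\not\equiv v_j$ for some $j$. Let $\D\to Z$ be a universal covering, and lift the composition $\D\to\W$ to $\tau\colon\D\to\T$. We regard functions on $Z$ as functions on $\D$. Since $t=(y_j-v_j)/(x_j-v_j)$ and $\br x\leq1/\mu$, property \ref{N1} gives
\begin{equation}\label{eq:t}
\mean(\log^+|t|)=T(r,t)\leq(1+\varepsilon)Y(r)+O(1).
\end{equation}

\begin{claim1}
$Y(r)\to\infty$ as $r\to1$.
\end{claim1}

Otherwise, by Lemma~\ref{lem:radial}, \eqref{eq:t} and \ref{N3}, both $\tau$ and $t$ converge along some radius. The image of this radius then converges in $\W\times\C$, and hence in $Z$. But a convergent path lifts under a covering to a convergent path, and a radius does not converge in $\D$. This proves Claim~1.

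For the points $(\omega_i,b)$ of $\cZ_b$, choose disjoint neighborhoods $O_i$ of $\omega_i$ and $\rho\in(0,1)$ so that $t$ maps each set $\cZ\cap(O_i\times\{|t-b|<2\rho\})$ biholomorphically onto $\{|t-b|<2\rho\}$. Let $D_i$ be the part of this set where $|t-b|<\rho$.

\begin{claim2}
There is $\rho_1\in(0,\rho]$ such that $|t-b|\geq\rho_1\mu^9$ on $\cZ-\bigcup D_i$.
\end{claim2}

Suppose that $|t-b|<\rho_1\mu^9$ at a point $(\omega,t)\in\cZ$. Note that $|x-v|\leq(1+|v|)/\mu$. If $b=0$, then $|y-v|\leq\rho_1(1+|v|)$. For small $\rho_1$, the point $\omega$ then lies in a lift of a small polydisk about $v$, and so in some $O_i$. If $b=1$, then
\[
|y-x|=|t-1|\,|x-v|\leq\rho_1(1+|v|)\mu^8 .
\]
For small $\rho_1$, Lemma~\ref{lem:closing} gives a solution of $x=y$ within distance $8\rho_1(1+|v|)$ of $\omega$. This solution is one of the $\omega_i$, so again $\omega\in O_i$. In both cases $(\omega,t)\in D_i$, which proves Claim~2.

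Define a continuous function $u$ on $Z$ by $u=\log\rho$ on the $m$ disks $D_i$ that belong to $Z$, and $u=\log|t-b|$ elsewhere. Its Riesz measure is $\nu_1+\dots+\nu_m$, where $\nu_i$ is the uniform probability measure on $\partial D_i$ in the coordinate $t$. We have $e^u\geq|t-b|$, and $e^u\geq\rho_1\mu^9$ by Claim~2. The equation of $\cZ$ therefore gives
\[
\br y\leq C\mu^{-1}(1+|t|)\leq C\mu^{-10}e^u .
\]
Since $f$ is $\varepsilon$-slow, it follows that
\begin{equation}\label{eq:u}
\mean(u)\geq(1-10\varepsilon)Y(r)-O(1).
\end{equation}

Next let $u'=\log\max(|t-b'|,\rho')$, which is subharmonic on $Z$. For small $\rho'>0$, its Riesz measure is at least $\nu'_1+\dots+\nu'_{m'}$, where the $\nu'_j$ are the uniform probability measures on the circles $|t-b'|=\rho'$ about the chosen points. For each pair $i,j$, take a bipolar Green's function with poles at the centers of the two circles. Inside the circles replace $\log|t-b|$ by $\log\rho$ and $\log|t-b'|$ by $\log\rho'$. This gives a bounded continuous function on $Z$ with Riesz measure $\nu'_j-\nu_i$. Let $\beta$ be the sum of these $mm'$ functions.

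The function $m'u-mu'+\beta$ is superharmonic on $Z$, and so on $\D$. Its circular means are therefore bounded above. As $\beta$ is bounded, \eqref{eq:t} and \eqref{eq:u} give
\[
m'(1-10\varepsilon)Y(r)\leq m(1+\varepsilon)Y(r)+O(1).
\]
By Claim~1, $m/m'\geq(1-10\varepsilon)/(1+\varepsilon)\geq1-11\varepsilon$. This is \eqref{eq:goal}.
\end{proof}

\begin{proposition}\label{prop:const}
If $f$ is slow and $h(f)<\infty$, then $\sigma_f$ is constant.
\end{proposition}

\begin{proof}
Intersect $\M$ with a complex line on which only the $j$-th coordinate varies. Let $Z$ be a component of the preimage of this finitely punctured line in $\W$. Since $h(f)<\infty$, the surface $Z$ is a compact Riemann surface with finitely many points removed. By Picard's theorem, $y_j$ and each $x_i\colon Z\to\Sigma$ extend meromorphically to these points.

Suppose that some $x_i$ is not constant on $Z$. Then $y_j$ is a root of a monic polynomial whose coefficients are rational functions of $x_i$. Along a universal covering $\D\to Z$, lifted to $\T$, property \ref{N1} gives
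\[
Y(r)\leq C\,T(r,x_i)+O(1)\leq C\varepsilon Y(r)+O(1),
\]
where $C$ depends on this polynomial and $\varepsilon>0$ is arbitrary. So $Y$ is bounded. By Lemma~\ref{lem:radial}, the image of some radius converges in $Z$, which is impossible for a covering. Hence $x$ is locally constant in each variable $y_j$. Thus $x$ is constant on $\T$, and so is $\sigma_f$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:A}]
By Propositions~\ref{prop:slow1} and~\ref{prop:slow2}, the map $f$ is $\frac1{12}$-slow for a suitable labelling. In particular $\|D\sigma_f\|<1$. Theorem~\ref{thm:count} gives $h(f)/12\leq N(f)\leq12\,h(f)$. So $N(f)>0$, and $N(f)=\infty$ if and only if $h(f)=\infty$. Items \eqref{A:exist} and \eqref{A:inf} follow from Lemmas~\ref{lem:count} and~\ref{lem:index}.

Under the assumptions of item \eqref{A:fin}, the map $f$ is slow, so $\sigma_f$ is constant by Proposition~\ref{prop:const}. The pullback map of every member of $\Hurw_{f,A}$ is then constant and has a fixed point. Hence all members are realized, and they form $N(f)=h(f)<\infty$ pure classes.
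\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:portrait}]
Choose an injection $\iota\colon P\to\C$ with $g\circ\iota=F$, and extend it to an orientation-preserving homeomorphism of $\C$. Then $f=g\circ\iota$ is an entire Thurston map with marked set $A=P\cup\{\infty\}$, and $f|P=F$. By Main Theorem~\ref{main:A}, there are homeomorphisms $\varphi,\psi_0$ of $\C$ that agree on $P$ and make $\widetilde g=\varphi\circ f\circ\psi_0^{-1}$ entire. Take $\psi=\psi_0\circ\iota^{-1}$.

Under the additional assumptions we have $A=P_f$, $|f(A)|\geq2$ and $f(A)\not\subset S_f$. So there are infinitely many combinatorially inequivalent realizations. They are pairwise non-conjugate, since a conjugacy preserves the postsingular set.
\end{proof}

\subsection{Obstructed maps}
In this section $f$ is entire. A simple closed curve in $S^2-A$ is \emph{essential} if it has at least two marked points on each side. A \emph{Levy cycle} for $F\in\Hurw_{f,A}$ is a family of disjoint, pairwise non-isotopic essential curves $\gamma_i$, $i\in\Z/p$, such that $F^{-1}(\gamma_{i+1})$ has a closed component that is isotopic to $\gamma_i$ and is mapped with degree one. We use the following result.

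\begin{theorem}[{van Strien \cite[Theorem A]{vS}}]\label{thm:vS}
A marked entire Thurston map is realized if and only if it has no Levy cycle.
\end{theorem}

Suppose that $F$ has a Levy cycle, and let $D_i\subset\R^2$ be the closed disk bounded by $\gamma_i$. By the argument principle, the degree one preimage of $\gamma_{i+1}$ bounds a disk that maps homeomorphically onto $D_{i+1}$. So $F$ injects $D_i\cap A$ into $D_{i+1}\cap A$, and all these sets have the same size. The curves are not isotopic, so the disks cannot be nested and are therefore disjoint. After an isotopy of $F$ relative to $A$, we may assume that
\begin{equation}\label{eq:normal}
F\text{ maps }D_i\text{ homeomorphically onto }D_{i+1}\text{ for all }i\in\Z/p .
\end{equation}

\begin{proof}[Proof of Main Theorem~\ref{main:B}\eqref{B:crit}]
If $F=\phi_1^{-1}\circ f\circ\phi_2$ is obstructed, then Theorem~\ref{thm:vS} lets us assume \eqref{eq:normal}. The sets $D_i\cap A$ form a block cycle for $f$, and the disks $\phi_1(D_i)$ show that it is univalent.

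For the converse, note first that a disk $D\subset\R^2$ containing $S_f-\{e\}$ in its interior has no preimage component $D'$ of degree one. Otherwise the component of $f^{-1}(\R^2-\operatorname{int}D)$ containing $\partial D'$ would also have degree one. Its union with $D'$ would be open and closed in $\R^2$, and $f$ would be injective.

Now let $(B_i)$ be a univalent block cycle, with disks $D_i$ and degree one preimages $D'_i\supset B_i$ of $D_{i+1}$. By the remark just made, the curves $\partial D_i$ are essential. The disks $D'_i$ are disjoint, and $D'_i\cap A=B_i$ because $f$ is injective on $D_i'$. So some $\phi\in\Homeo^+(S^2,A)$ maps each $D_i$ onto $D'_i$. The map $f\circ\phi$ has a Levy cycle and is obstructed.

If $|S_f|\leq3$, the same remark shows that each block of a univalent cycle contains at most one singular value. If $|S_f\cap J|\leq1$, this is automatic.

Conversely, suppose that each $B_i$ has a point $s_i$ such that $B_i-\{s_i\}$ avoids $S_f$. Let $D_i$ be a small disk about $s_i$. Let $D'_i$ be the component of $f^{-1}(D_{i+1})$ containing the preimage of $s_{i+1}$ in $B_i$; it has degree one. Take $b\in B_i$ with $f(b)\neq s_{i+1}$. Join $b$ to the interior of $D'_i$ by a path avoiding $f^{-1}(A-\{f(b)\})$, and push $f(b)$ along the image of this path. As $f(b)\notin S_f$, this isotopy lifts, and its lift carries $b$ into $D'_i$.

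Do this for all such $b$ in turn, each time using the current positions of the marked points. We obtain homeomorphisms with $\phi\circ f=f\circ\phi'$ such that $\phi^{-1}(D_i)\cap A=B_i$ and $B_i\subset(\phi')^{-1}(D'_i)$. The disks $\phi^{-1}(D_i)$ show that the block cycle is univalent.
\end{proof}

For the second item we lift arcs from a marked point to $e$, as in the spider algorithm of Hubbard and Schleicher \cite{HS}.

\begin{proof}[Proof of Main Theorem~\ref{main:B}\eqref{B:inf}]
By Theorem~\ref{thm:vS}, some $F\in\Hurw_{f,A}$ has a Levy cycle and satisfies \eqref{eq:normal}. Let $\delta$ be a Dehn twist supported in an annulus in $\operatorname{int}D_0-A$ parallel to $\partial D_0$. The maps $F_m=\delta^{\circ m}\circ F$, $m\geq0$, also satisfy \eqref{eq:normal}, so they are obstructed. We construct an invariant of pure equivalence that is unbounded on this sequence.

Choose distinct points $a,b\in D_0\cap A$, and a marked point $b'\neq e$ outside $D_0$. Let $l$ be a multiple of $p$ with $F^{\circ l}(a)=a$. A \emph{leg} is a simple arc from $a$ to $e$ whose interior avoids $A$. Let $I(\ell,\ell')$ be the least number of common interior points of two legs isotopic relative to $A$ to $\ell$ and $\ell'$.

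The cycle of $a$ has no critical points and $F_m$ is entire. So each leg $\ell$ has a unique lift $L_m\ell$ under $F_m^{\circ l}$ starting at $a$, and this lift is a leg. Lifting respects isotopy, and each lift projects injectively. Hence
\begin{equation}\label{eq:legs}
I(L_m\ell,L_m\ell')\leq I(\ell,\ell').
\end{equation}
The number $\kappa_m=\min_\ell I(\ell,L_m\ell)$ is finite and depends only on the pure class of $F_m$.

Identify $S^2$ with $\Ch$ so that $e=\infty$. Let $2\pi\,\mathrm w(\ell)$ be the increment of $\arg\frac{z-b}{z-b'}$ along $\ell$; it depends only on the isotopy class. Two legs with $I$ common interior points cut the sphere into $I+2$ regions. The winding number of the closed curve that they form changes by one across each edge. Therefore
\[
|\mathrm w(\ell)-\mathrm w(\ell')|\leq I(\ell,\ell')+1 .
\]
Together with \eqref{eq:legs}, this shows that $\varrho_m=\limsup_{j\to\infty}|\mathrm w(L_m^j\ell)|/j$ does not depend on $\ell$, and that $\varrho_m\leq\kappa_m+1$.

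Now choose $\ell$ to meet $D=\bigcup D_i$ only in an initial segment, running from $a$ to $\partial D_0$. The maps $F_m$ and $F$ coincide outside $F^{-1}(\operatorname{int}D)=F_m^{-1}(\operatorname{int}D)$, and $D\subset F^{-1}(D)$. By induction, $L_m^j\ell$ and $L_0^j\ell$ also meet $D$ only in initial segments, and they coincide after these segments.

The first return map of $F_m$ to $D_0$ is $\delta^{\circ m}\circ F^{\circ p}$. The twist $\delta$ commutes with $F^{\circ p}|D_0$ up to isotopy relative to $\partial D_0$ and the marked points. So the two initial segments differ by $mjl/p$ twists about a curve that separates $b$ from $b'$. Thus
\[
|\mathrm w(L_m^j\ell)-\mathrm w(L_0^j\ell)|=mjl/p ,
\]
and $\kappa_m+1\geq\varrho_m\geq m-\varrho_0$. Hence the maps $F_m$ represent infinitely many pure classes, and so infinitely many combinatorial classes.
\end{proof}

\subsection{Examples}

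\begin{example}[A finite Hurwitz class]\label{ex:sin}
Let $f(z)=2\pi\sin z$ and $A=P_f=\{0,2\pi,-2\pi,\infty\}$, so that $S_f=\{\pm2\pi,\infty\}$ and $f(A)=\{0\}$. Let $g=\varphi\circ f\circ\psi^{-1}$ be holomorphic with $\varphi=\psi$ on $A$, where $\varphi$ and $\psi$ fix $0$, $2\pi$ and $\infty$. Since $|S_f|=3$, the map $\varphi$ is isotopic relative to $S_f$ to an affine map. Hence $g(z)=\alpha+\beta\sin(\lambda z+\gamma)$.

The homeomorphism $\psi$ conjugates $z\mapsto z+2\pi$ to the translation by a primitive period of $g$. This period is $\psi(2\pi)-\psi(0)=2\pi$, so $\psi(-2\pi)=-2\pi$. Thus $g$ has primitive period $2\pi$, has critical values $\pm2\pi$, and fixes $0$. It follows that $g(z)=\pm2\pi\sin z$. By Main Theorem~\ref{main:A}, the whole class $\Hurw_{f,A}$ consists of at most two combinatorial classes, and all its members are realized.
\end{example}

\begin{example}[Finite degree]\label{ex:power}
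Let $d\geq2$, and choose $d$ points of $\C-\{0\}$ with distinct $d$-th powers. Compose $z\mapsto z^d$ with a homeomorphism that fixes $0$ and $\infty$ and sends these powers back to the chosen points. Mark the chosen points together with $0$ and $\infty$. A rational map realizing a member of the resulting Hurwitz class would be conjugate to $z^d$ and would have $d$ fixed points in $\C-\{0\}$. There are only $d-1$, so every member is obstructed. Hence Main Theorem~\ref{main:A}\eqref{A:exist} fails for marked topological polynomials, even with two singular values.
\end{example}

\end{document}
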